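\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\mO}{\mathcal O}
\newcommand{\fkm}{\mathfrak m}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\Ps}{\mathbb P}
\newcommand{\ol}{\overline}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Depth zero Lubin-Tate theory via annuli]{On depth zero non-abelian Lubin-Tate theory via half-open annuli}
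\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yoshida's theorem, which describes the vanishing cycle cohomology of the level $\fkp$ Lubin-Tate space by the Deligne-Lusztig theory for $GL_n(\mathbb F_q)$. Lagrange interpolation gives coordinates in which the space is defined by equating a product of linear forms to the uniformizer. This equation shows that, outside one affinoid with good reduction, the space is swept out by half-open annuli, which contribute no cohomology. No blow-up or semistable model is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $K$ of $\Q_p$, and write $\mO$ for its valuation ring, $\fkp=(\varpi)$ for the maximal ideal and $k\cong\mathbb F_q$ for the residue field. By the work of Harris-Taylor \cite{HT}, the local Langlands correspondence for $GL_n(K)$ occurs in the cohomology of the Lubin-Tate tower. Their proof is global. For representations of depth zero, Yoshida \cite{Yo} found a local proof, which reduces the question to Deligne-Lusztig theory by resolving the singularities of the special fiber at level $\fkp$. In this article we prove his main theorem without a resolution.

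We need some notation for the statement. Let $W$ be the completed ring of integers of the maximal unramified extension of $K$, let $\ol K$ be an algebraic closure of $\Frac W$, and let $I_K=\Gal(\ol K/\Frac W)$ be the inertia group. For $n\ge1$, let $A$ be the deformation ring of a one-dimensional formal $\mO$-module of height $n$ over $\ol k$ with Drinfeld level $\fkp$ structure. Put $X:=\Spec A$ and $X_{\ol\eta}:=\Spec(A\otimes_W\ol K)$. The group $GL_n(k)\times I_K$ acts on the cohomology of $X_{\ol\eta}$. On the other side we have the Deligne-Lusztig variety of the Coxeter element,
\[DL:=\Spec \ol k[y_1,\dots,y_n]\Big/\Bigl(\prod_{a\in k^n\setminus\{0\}}(a_1y_1+\dots+a_ny_n)-1\Bigr).\]
Let $k_n/k$ be the extension of degree $n$. An element $(g,\zeta)\in GL_n(k)\times k_n^\times$ acts on $DL$ by sending the row vector $y$ to $\zeta yg$, and $I_K$ acts through the tame character $\theta:I_K\to k_n^\times$ defined below. We view characters of $k_n^\times$ as characters of $I_K$ via $\theta$. Such a character is \emph{generic} if it factors through no norm map $k_n^\times\to k_m^\times$ with $m\mid n$, $m<n$. We write $H^*$ and $H^*_c$ for the alternating sums of the $\Ql$-cohomology groups ($\ell\ne p$) in the Grothendieck group of $GL_n(k)\times I_K$-modules.

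\begin{theorem}[\cite{Yo}, Theorem 1.1]\label{main1}\leavevmode
\begin{enumerate}
\item $H^*(X_{\ol\eta})=H^*_c(DL)$.
\item For $i\ne n-1$, the group $H^i(X_{\ol\eta},\Ql)$ contains no cuspidal representation of $GL_n(k)$ and no generic character of $I_K$. For $i=n-1$, its cuspidal part coincides with its generic part and is isomorphic to $\bigoplus_{\chi\ \mathrm{generic}}\pi_\chi\otimes\chi$. Here $\pi_\chi$ is the irreducible cuspidal representation determined by
\[\pi_\chi\otimes\mathrm{St}\cong\Ind_{k_n^\times}^{GL_n(k)}\chi,\]
with $\mathrm{St}$ the Steinberg representation and $k_n^\times$ embedded as a non-split torus.
\end{enumerate}
\end{theorem}

Yoshida's proof builds a generalized semistable model of $X$ by $n-1$ blow-ups. It compares this model with a scheme of finite type, obtained from a Shimura variety or from an algebraization theorem (\cite{St}, Theorem 2.3.1). It then applies T.~Saito's calculation of nearby cycles and studies the group actions along the boundary strata. Dat \cite{Da} added a lemma on semistable nearby cycles to this argument and obtained an isomorphism in each degree. Junger \cite{Ju} used the same model for de Rham cohomology, and Takaya \cite{Ta} reconstructed it from moduli of shtukas. By other local methods, Mieda proved that cuspidal representations occur only in the middle degree \cite{Mi1}, and embedded the generic part of the cohomology of $DL$ into that of the Lubin-Tate tower \cite{Mi2}.

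We use none of these results. Our proof goes through the following description of $X$.

\begin{theorem}\label{main2}\leavevmode
\begin{enumerate}
\item {\rm (Prop.~\ref{equation})} Let $\tilde\alpha\in\mO$ denote the Teichm\"uller lift of $\alpha\in k$. Then
\[A\cong W[[Y_1,\dots,Y_n]]\Big/\Bigl(\prod_{a\in k^n\setminus\{0\}}(\tilde a_1Y_1+\dots+\tilde a_nY_n)-\varpi\Bigr).\]
\item {\rm (Props.~\ref{annuli}, \ref{reduction})} The geometric analytic generic fiber of $X$ is an increasing union of affinoids $M_r$. The smallest one, $D$, has good reduction $DL$. Each $M_r\setminus D$ has a finite stratification whose strata are fibered in half-open annuli.
\item {\rm (Theorem~\ref{cohomology})} For $\Lambda=\Z/\ell^j\Z$ or $\Ql$ and for every $i$, there is a $GL_n(k)\times I_K$-equivariant isomorphism $H^i(X_{\ol\eta},\Lambda)\cong H^i(DL,\Lambda)$.
\end{enumerate}
\end{theorem}

Part (i) sharpens the equation of \cite{Yo}, \S3.1, in which the sums are taken in a formal group and a unit factor appears. In equal characteristic the formal group is additive, and the analogue of (i) is well known (see \cite{We}, \S3.1). We know of no reference in mixed characteristic. The equation serves two purposes. It is polynomial, so no algebraization theorem is needed. Its factors are linear, so one can scale a group of the variables against the others, and this produces the annuli of (ii). A half-open annulus has no compactly supported cohomology. Hence the complement of $D$ contributes nothing, and we never need to know how the groups act on its cohomology. This gives (iii), which up to duality is Dat's theorem. The semistable model of \cite{Yo}, Theorem 1.2(ii), plays no role and is not reconstructed here.

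The affinoid $D$ and the group action on its reduction are due to Yoshida. The model for (iii) is the classical fact that the Milnor fiber of a homogeneous complex polynomial $f$ is the hypersurface $f=1$ (\cite{Mil}, \S9). Discarding part of an analytic Milnor fiber by means of a torus action is also a known device; it appears in connection with the integral identity of Kontsevich-Soibelman (\cite{KS}, \cite{Le}). The results that we quote are Drinfeld's theorem (Section 2), general facts on \'etale cohomology (Section 6.1), and Deligne-Lusztig theory (Section 6.2).

\medskip
{\bf Notation.} Put $G:=GL_n(k)$ and $N:=q^n-1$. Fix $\tau\in\ol K$ with $\tau^N=\varpi$, and define
\[\theta:I_K\longrightarrow\mu_N(W)\cong k_n^\times,\qquad \theta(\sigma):=\tau/\sigma(\tau).\]
This surjection does not depend on $\varpi$ or $\tau$. Let $C$ be the completion of $\ol K$. For $Y=(Y_1,\dots,Y_m)$ and $a\in k^m$, put
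\[L_a(Y):=\sum_{i=1}^m\tilde a_iY_i,\qquad \Delta_m(Y):=\prod_{a\in k^m\setminus\{0\}}L_a(Y).\]
Thus $\Delta_m$ is homogeneous of degree $q^m-1$, and $a\mapsto L_a$ is $k$-linear modulo $\varpi$. We identify $k^m$ with the span of the first $m$ standard basis vectors $e_1,\dots,e_m$ of $k^n$. For $x,x'\in A$, we write $x\sim x'$ if $x\in A^\times x'$.

\section{The deformation space of formal $\mO$-modules}

\subsection{Drinfeld's theorem}

Let $\fkm$ be the maximal ideal of $A$, and let $\Sigma$ be the universal formal $\mO$-module, with addition $+_\Sigma$ and multiplications $[\,\cdot\,]$. These operations make $\fkm$ an $\mO$-module. The universal level structure is an $\mO$-linear map $\phi:k^n\to\fkm$ such that
\begin{equation}\label{level}
\prod_{a\in k^n}\bigl(T-\phi(a)\bigr)\ \text{ divides }\ [\varpi](T)\ \text{ in } A[[T]].
\end{equation}
The group $G$ acts on the $W$-algebra $A$, fixes the coefficients of $\Sigma$, and satisfies $g(\phi(a))=\phi(ga)$.

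\begin{proposition}[\cite{Dr}, Prop.~4.3]\label{drinfeld}
The ring $A$ is a complete regular local ring of dimension $n$ with residue field $\ol k$, and the elements $X_i:=\phi(e_i)$ form a regular system of parameters.
\end{proposition}

The series $h(T):=(q-1)^{-1}\sum_{\alpha\in k^\times}\tilde\alpha^{-1}[\tilde\alpha](T)$ satisfies $h(T)\equiv T \pmod{T^2}$ and $h([\tilde\alpha](T))=\tilde\alpha h(T)$. Taking $h(T)$ as the coordinate of $\Sigma$, we may and do assume that
\begin{equation}\label{teich}
[\tilde\alpha](T)=\tilde\alpha T\qquad(\alpha\in k).
\end{equation}

\subsection{Divisibility among the torsion points}

Part (iii) of the next lemma is also the starting point of \cite{Yo}.

\begin{lemma}\label{div}
Let $a,b\in k^n$.
\begin{enumerate}
\item $\phi(a)\equiv L_a(X_1,\dots,X_n)\pmod{\fkm^2}$. If $a\ne0$, then $\phi(a)$ is a prime element of $A$, and it divides $\phi(b)$ if and only if $b\in ka$.
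\item $\phi(a)-\phi(b)\sim\phi(a-b)$.
\item $\varpi\sim\prod_{c\ne0}\phi(c)$. In particular $\phi(c)^{q-1}$ divides $\varpi$ for each $c\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The congruence holds because $x+_\Sigma y\equiv x+y$ modulo terms of degree two. So for $a\neq 0$ we have $\phi(a)\in\fkm\setminus\fkm^2$, and $\phi(a)$ is prime since $A$ is regular. If $b\notin ka$, then $\phi(a)$ and $\phi(b)$ are linearly independent in $\fkm/\fkm^2$. If $b=\alpha a$, then $\phi(b)=\tilde\alpha\phi(a)$.

(ii) The series $(x+_\Sigma y)-y$ is $x$ times a unit. Put $x=\phi(a-b)$ and $y=\phi(b)$.

(iii) Modulo $\fkm$, both series in (\ref{level}) have order $q^n$ in $T$, because the height is $n$. Their quotient is therefore a unit. Compare the coefficients of $T$.
\end{proof}

\section{The level $\fkp$ deformation space as a hypersurface}

We look for parameters $Y_1,\dots,Y_n$ of $A$ such that $\phi(a)\sim L_a(Y)$ for all $a$. They will be constructed one at a time.

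\subsection{An interpolation lemma}

\begin{lemma}\label{interp}
Let $1\le m\le n$, and let $Y=(Y_1,\dots,Y_m)\in A^m$ be such that $\phi(a)$ divides $L_a(Y)$ for all $a\in k^m$. Then there is $f\in A[T]$ with
\[f(\phi(a))=L_a(Y)\qquad\text{for all }a\in k^m.\]
\end{lemma}

\begin{proof}
The $\phi(a)$ are distinct, so Lagrange's formula gives a unique solution $f\in(\Frac A)[T]$ of degree $<q^m$. By Lemma \ref{div}(ii), the only primes in its denominators are the $\phi(c)$ with $c\in k^m\setminus\{0\}$. Fix such a $c$, and let $R$ be the localization of $A$ at the prime ideal $(\phi(c))$. As $A$ is factorial, it suffices to show that $f\in R[T]$. For this it suffices to find a solution of any degree in $R[T]$, since $f$ will be its remainder on division by the monic polynomial $\prod_{a\in k^m}(T-\phi(a))$.

For a coset $\Gamma$ of $kc$ in $k^m$, put $h_\Gamma(T):=\prod_{a\in\Gamma}(T-\phi(a))$. If $a$ and $a'$ lie in different cosets, then $\phi(a)-\phi(a')\in R^\times$ by Lemma \ref{div}(i),(ii). Hence the $h_\Gamma$ are pairwise comaximal in $R[T]$. By the Chinese remainder theorem, we need only interpolate on a single coset $\Gamma=b+kc$.

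Consider the power series
\[L_b(Y)+\frac{L_c(Y)}{\phi(c)}\cdot\bigl(T+_\Sigma\phi(-b)\bigr)\ \in A[[T]].\]
By (\ref{teich}), its value at $T=\phi(b+\alpha c)$ is $L_b(Y)+\tilde\alpha L_c(Y)$, which is congruent to $L_{b+\alpha c}(Y)$ modulo $\varpi$. Weierstrass division by $h_\Gamma$ replaces the series by a polynomial in $A[T]$ with the same values at these $q$ points. It remains to interpolate the $q$ errors, which lie in $\varpi A$. Lagrange's formula does this in $A[T]$, because its denominators
\[\prod_{a'\in\Gamma\setminus\{a\}}\bigl(\phi(a)-\phi(a')\bigr)\sim\phi(c)^{q-1}\qquad(a\in\Gamma)\]
divide $\varpi$ by Lemma \ref{div}(iii).
\end{proof}

\subsection{The equation}

\begin{proposition}\label{equation}
There is a regular system of parameters $Y=(Y_1,\dots,Y_n)$ of $A$ such that:
\begin{enumerate}
\item $A=W[[Y_1,\dots,Y_n]]/(\Delta_n(Y)-\varpi)$;
\item $g(L_a(Y))\sim L_{ga}(Y)$ for $g\in G$ and $a\in k^n$;
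\item $g(Y_j)\equiv\sum_i\tilde g_{ij}Y_i\pmod{\fkm^2}$ for $g=(g_{ij})\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
By induction on $m$ we construct $Y_1,\dots,Y_m$, with $Y_i\equiv X_i\pmod{\fkm^2}$, such that $\phi(a)$ divides $L_a(Y)$ for all $a\in k^m$. Begin with $Y_1:=X_1$. Given $Y_1,\dots,Y_m$ with $m<n$, take $f$ from Lemma \ref{interp} and put
\[Y_{m+1}:=f(X_{m+1}).\]
Since $f(0)=0$ and $f(X_1)=X_1$, the linear coefficient of $f$ lies in $1+\fkm$, and so $Y_{m+1}\equiv X_{m+1}\pmod{\fkm^2}$. Any $a\in k^{m+1}\setminus k^m$ can be written $a=\alpha(e_{m+1}-b)$ with $\alpha\in k^\times$ and $b\in k^m$. Then
\[L_a(Y)\equiv\tilde\alpha\bigl(Y_{m+1}-L_b(Y)\bigr)=\tilde\alpha\bigl(f(\phi(e_{m+1}))-f(\phi(b))\bigr)\pmod\varpi.\]
The right side is divisible by $\phi(e_{m+1})-\phi(b)\sim\phi(a)$, and so is $\varpi$. This completes the induction.

For $a\ne0$, the elements $L_a(Y)$ and $\phi(a)$ have the same nonzero class in $\fkm/\fkm^2$, so their quotient is a unit. Thus $L_a(Y)\sim\phi(a)$, which gives (ii). Part (iii) follows from $Y_j\equiv X_j\pmod{\fkm^2}$ and Lemma \ref{div}(i).

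By Lemma \ref{div}(iii) we have $\varpi=u\Delta_n(Y)$ with $u\in A^\times$. Since $p\nmid N$, Hensel's lemma gives an $N$-th root of $u$ in $A$. Multiply all the $Y_i$ by it. This preserves (ii) and (iii), as $G$ acts trivially on $A/\fkm$, and now $\varpi=\Delta_n(Y)$. We obtain a surjection $W[[Y_1,\dots,Y_n]]/(\Delta_n-\varpi)\to A$. Its source is regular of dimension $n$, because $\Delta_n-\varpi\notin(\varpi,Y_1,\dots,Y_n)^2$. A surjection between local domains of the same finite dimension is an isomorphism.
\end{proof}

\section{A stratification of the generic fiber}

\subsection{The strata}

We use analytic spaces in the sense of Berkovich, and write $\|Y\|:=\max_i|Y_i|$. By Proposition \ref{equation}, the generic fiber of $\Spf A$, extended to $C$, is
\[M:=\{\,\|Y\|<1,\ \Delta_n(Y)=\varpi\,\}\subset\mathbb A^{n,\mathrm{an}}_C.\]
The group $G$ acts on $M$ through $A$, and $I_K$ acts through $C$. On $M$ we have $|\varpi|=\prod_{a\ne0}|L_a(Y)|\le\|Y\|^N$. Therefore
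\begin{equation}\label{minimum}
\|Y\|\ge|\tau|,\ \text{ with equality if and only if }|L_a(Y)|=\|Y\|\text{ for all }a\ne0.
\end{equation}

\begin{definition}
For $r\in|C^\times|$ with $|\tau|\le r<1$, let $M_r\subset M$ be the affinoid $\|Y\|\le r$. Put $D:=M_{|\tau|}$.
\end{definition}

These affinoids are stable under $G\times I_K$, since $\|Y\|=\max_{f\in\fkm}|f|$. Fix $r$ for the rest of this section. To a point $x\in M_r$ we attach the set
\[V(x):=\{a\in k^n\mid |L_a(Y)|<\|Y\|\text{ at }x\}.\]
It is a subspace of $k^n$, because $L_a$ is linear in $a$ modulo $\varpi$. It is a proper subspace, because $|Y_i|=\|Y\|$ for some $i$. By (\ref{minimum}), it is zero exactly when $x\in D$.

\begin{definition}
Put $U_m:=\{x\in M_r\mid\dim V(x)\ge m\}$. For a subspace $V\subset k^n$, put $S_V:=\{x\in M_r\mid V(x)=V\}$.
\end{definition}

The condition $a\in V(x)$ is open, so we have a chain of open subsets
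\begin{equation}\label{chain}
M_r\setminus D=U_1\supset\dots\supset U_n=\emptyset,\qquad U_m\setminus U_{m+1}=\coprod_{\dim V=m}S_V.
\end{equation}
If $\dim V=m$, then $S_V$ is cut out of $U_m$ by the inequalities $|Y_i/L_a(Y)|\le1$ for all $i$ and all $a\notin V$. So it is a closed analytic domain in $U_m$.

\subsection{The fibration in annuli}

By a \emph{half-open annulus} over a complete algebraically closed field $C'$ we mean a domain $\{r_1<|z|\le r_2\}$ in the affine line, where $r_1<r_2$ lie in $|C'^\times|$.

\begin{proposition}\label{annuli}
Let $V\subset k^n$ have dimension $m$, with $0<m<n$. There is a morphism $S_V\to(\Ps^{m-1}\times\Ps^{n-m-1})^{\mathrm{an}}_C$ each of whose nonempty geometric fibers is a finite disjoint union of half-open annuli.
\end{proposition}

\begin{proof}
Units of $A$ have absolute value $1$ on $M$. So by Proposition \ref{equation}(ii), the group $G$ permutes the $S_V$ with $\dim V=m$ transitively, and we may assume $V=k^m$. Write $Y=(Y',Y'')$, where $Y'$ consists of the first $m$ coordinates. Let $E\subset\mathbb A^{n,\mathrm{an}}_C$ be the analytic domain
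\[\|Y'\|<\|Y''\|\le r,\qquad |L_b(Y'')|=\|Y''\|\ \text{ for all }b\in k^{n-m}\setminus\{0\}.\]
Since $L_{(a,b)}(Y)=L_a(Y')+L_b(Y'')$, the stratum $S_V$ is the hypersurface $\Delta_n(Y)=\varpi$ in $E$. On $E$ we have $\Delta_n=uQ$, where
\[Q:=\Delta_m(Y')\,\Delta_{n-m}(Y'')^{q^m},\qquad u:=\prod_{a\in k^m}\ \prod_{b\in k^{n-m}\setminus\{0\}}\Bigl(1+\frac{L_a(Y')}{L_b(Y'')}\Bigr).\]

We first remove the factor $u$. As $|u-1|<1$ on $E$ and $p\nmid N$, the binomial series defines an analytic function $v=u^{1/N}$ on $E$ with $|v|=1$. It depends only on the ratios of the coordinates. Hence $Y\mapsto vY$ is an automorphism of $E$, with inverse $Y\mapsto v^{-1}Y$. The polynomial $Q$ is homogeneous of degree $N$, so $Q(vY)=\Delta_n(Y)$. This automorphism therefore identifies $S_V$ with the hypersurface $S'\subset E$ defined by $Q=\varpi$.

On $S'$ neither $Y'$ nor $Y''$ vanishes, so we can map $S'$ to $\Ps^{m-1}\times\Ps^{n-m-1}$ by $Y\mapsto([Y'],[Y''])$. Take a point of the target with values in a complete algebraically closed extension $C'$ of $C$, and represent it by vectors $y',y''$ of norm $1$. Write $Y=(sy',ty'')$. If the fiber is nonempty, it is
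\[\{(s,t)\mid s^\mu t^\nu=c,\ \ |s|<|t|\le r\},\qquad \mu:=q^m-1,\ \ \nu:=q^n-q^m,\]
where $c:=\varpi/Q(y',y'')\in C'^\times$. Put $d:=\gcd(\mu,\nu)$, which is prime to $p$. The curve $s^\mu t^\nu=c$ is a disjoint union of $d$ copies of $\G_m$, each with a coordinate $z$ such that $(s,t)=(s_0z^{-\nu/d},\,t_0z^{\mu/d})$ for some $s_0,t_0\in C'^\times$. On such a copy the two inequalities read
\[|s_0/t_0|^{d/N}<|z|\le(r/|t_0|)^{d/\mu}.\]
They define a half-open annulus or the empty set.
\end{proof}

\section{The affinoid $D$ and the Deligne-Lusztig variety}

The following is the analytic form of the results in Section 5 of \cite{Yo}. With our equation it is a substitution.

\begin{proposition}\label{reduction}
The affinoid $D$ is the generic fiber of a smooth affine formal scheme over $\mO_C$ with special fiber $DL$. The action of $G\times I_K$ extends to this formal scheme, and $(g,\sigma)$ acts on $DL$ by $y\mapsto\theta(\sigma)yg$.
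\end{proposition}

\begin{proof}
Put $y_i:=Y_i/\tau$. By homogeneity $D=\{\|y\|\le1,\ \Delta_n(y)=1\}$. This is the generic fiber of $\Spf B$, where
\[B:=\mO_C\langle y_1,\dots,y_n\rangle/(\Delta_n(y)-1).\]
The special fiber is $DL$. Euler's identity gives $\sum_iy_i\,\partial\Delta_n/\partial y_i=N\in B^\times$, so $\Spf B$ is smooth. As the special fiber is reduced, $B$ is the ring of all power-bounded functions on $D$, and is therefore stable under $G\times I_K$.

The map $A\to B$ sends $\fkm=(Y_1,\dots,Y_n)$ into $\tau B$. Dividing Proposition \ref{equation}(iii) by $\tau$, we get $g(y_j)\equiv\sum_i\tilde g_{ij}y_i\pmod{\tau B}$. An element $\sigma\in I_K$ fixes $Y_j$ and acts trivially on $\ol k$, and $\sigma(y_j)=Y_j/\sigma(\tau)=\theta(\sigma)y_j$.
\end{proof}

\begin{remark}
In \cite{Yo}, \S5.2, the same inertia action is written $y\mapsto\zeta^{-1}y$ with $\zeta=\sigma(\tau)/\tau$. We have normalized $\theta$ so that $\chi$ is paired with $\pi_\chi$ in Theorem \ref{main1}. The inverse normalization pairs it with the dual of $\pi_\chi$.
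\end{remark}

\section{Vanishing cycles}

\subsection{Review of the cohomology of analytic spaces}

Let $\Lambda=\Z/\ell^j\Z$. We use three general facts about Hausdorff analytic spaces over a complete algebraically closed extension of $C$.

\begin{proposition}[Berkovich]\label{berk}\leavevmode
\begin{enumerate}
\item {\rm (\cite{Be1}, Props.~4.3.4, 5.2.6)} For a closed analytic domain $Z'\subset Z$ there is an exact sequence
\[\cdots\to H^i_c(Z\setminus Z',\Lambda)\to H^i_c(Z,\Lambda)\to H^i_c(Z',\Lambda)\to\cdots.\]
For compact spaces, $H^i_c=H^i$.
\item {\rm (\cite{Be1}, Ths.~5.2.2, 5.3.1)} For a morphism $\pi:Z\to Z'$, the stalks of $R^i\pi_!\Lambda$ are the groups $H^i_c$ of the geometric fibers. If all of these vanish, then $H^i_c(Z,\Lambda)=0$ for all $i$.
\item {\rm (\cite{Be2}, Cors.~4.5, 5.4)} For a smooth affine formal scheme $\mathfrak Z$ over the valuation ring, specialization gives isomorphisms $H^i(\mathfrak Z_s,\Lambda)\cong H^i(\mathfrak Z_\eta,\Lambda)$, functorial in $\mathfrak Z$ and in the base field.
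\end{enumerate}
\end{proposition}

We also use the fact that a stalk of the nearby cycles can be computed on the completion, or on its analytic generic fiber. Let $\mathcal X$ be a scheme of finite type over $W$, and let $x$ be a closed point of its special fiber. Let $R^h$ and $\widehat R$ be the henselization and the completion of $\mO_{\mathcal X,x}$, and let $Z$ be the generic fiber of $\Spf\widehat R$, extended to $C$. The ring homomorphisms $R^h\otimes_W\ol K\to\widehat R\otimes_W\ol K\to\Gamma(Z,\mO_Z)$ induce pull-back maps
\[H^i(\Spec(R^h\otimes_W\ol K),\Lambda)\xrightarrow{\ \rho_1\ }H^i(\Spec(\widehat R\otimes_W\ol K),\Lambda)\xrightarrow{\ \rho_2\ }H^i(Z,\Lambda).\]

\begin{proposition}\label{compare}
The map $\rho_1$ is bijective {\rm (\cite{Fu}, Cor.~7.1.7)}, and so is $\rho_2\circ\rho_1$ {\rm (\cite{Be3}, Th.~3.1 and Cor.~3.5; see also \cite{Hu}, Prop.~3.15)}. Hence $\rho_2$ is bijective.
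\end{proposition}

The definition of $\rho_2$ involves only $\widehat R$. So it commutes with $I_K$ and with every $W$-automorphism of $\widehat R$, whether or not that automorphism comes from $\mathcal X$.

\subsection{Review of the Deligne-Lusztig theory}

By Moore's identity
\[\prod_{a\in k^n\setminus\{0\}}(a_1y_1+\dots+a_ny_n)=(-1)^n\det\bigl(y_i^{q^{j-1}}\bigr)^{q-1},\]
our $DL$ is, after rescaling the coordinates, the variety of \cite{DL}, \S2.2. It is smooth and affine of pure dimension $n-1$. For a representation $H$ of $G\times k_n^\times$, let $H(\chi)$ be the $G$-representation on which $k_n^\times$ acts by $\chi$.

\begin{proposition}\label{dl}\leavevmode
\begin{enumerate}
\item {\rm (\cite{DL}, Prop.~3.3)} The character of $G\times k_n^\times$ on $H^*_c(DL)$ takes values in $\Z$.
\item {\rm (\cite{DL}, Th.~6.8, Prop.~7.3, Th.~8.3, Cor.~9.9; \cite{Gr})} Let $\chi$ be generic. Then $H^i_c(DL,\Ql)(\chi)=0$ for $i\ne n-1$. The representation $\pi_\chi:=H^{n-1}_c(DL,\Ql)(\chi)$ is irreducible and cuspidal, depends only on the $\Gal(k_n/k)$-orbit of $\chi$, and satisfies $\pi_\chi\otimes\mathrm{St}\cong\Ind_{k_n^\times}^G\chi$. Every irreducible cuspidal representation of $G$ is some $\pi_\chi$.
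\item {\rm (\cite{DL}, Th.~6.2; \cite{DM}, Prop.~13.3)} If $H^i_c(DL,\Ql)(\chi)$ and $H^{i'}_c(DL,\Ql)(\chi')$ share an irreducible constituent, then $\chi$ and $\chi'$ are $\Gal(k_n/k)$-conjugate. In particular, by {\rm (ii)}, if $\chi$ is not generic then no $H^i_c(DL,\Ql)(\chi)$ has a cuspidal constituent.
\end{enumerate}
\end{proposition}

The relation in (ii) singles out $\pi_\chi$ among the cuspidal representations. Indeed, the character of $\Ind_{k_n^\times}^G\chi$ at $t\in k_n^\times$ is $\sum_{i=0}^{n-1}\chi(t^{q^i})$ times a positive number independent of $\chi$, so it determines the orbit of $\chi$.

\subsection{Computing the cohomology}

\begin{proposition}\label{restrict}
For $\Lambda=\Z/\ell^j\Z$, the restriction map $H^i(M,\Lambda)\to H^i(D,\Lambda)$ is bijective for all $i$.
\end{proposition}

\begin{proof}
A half-open annulus is the complement of one closed disc in another. Both discs have the cohomology of a point, by Proposition \ref{berk}(iii) for the affine line. So by Proposition \ref{berk}(i), all the groups $H^i_c$ of the annulus vanish. Propositions \ref{annuli} and \ref{berk}(ii) now give $H^i_c(S_V,\Lambda)=0$ for all $i$ and all $V\ne0$. Descending induction along (\ref{chain}), using Proposition \ref{berk}(i), gives $H^i_c(M_r\setminus D,\Lambda)=0$ for all $i$. As $M_r$ and $D$ are compact, the restriction $H^i(M_r,\Lambda)\to H^i(D,\Lambda)$ is bijective for every $r$.

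Finally, let $r$ run through a sequence increasing to $1$. The open sets $\{\|Y\|<r\}$ cover $M$ and are interleaved with the $M_r$, so there is an exact sequence
\[0\to{\varprojlim}^1H^{i-1}(M_r,\Lambda)\to H^i(M,\Lambda)\to\varprojlim H^i(M_r,\Lambda)\to0.\]
All the transition maps are bijective, and the proposition follows.
\end{proof}

\begin{theorem}\label{cohomology}
For $\Lambda=\Z/\ell^j\Z$ or $\Ql$ and for every $i$, we have $H^i(X_{\ol\eta},\Lambda)\cong H^i(DL,\Lambda)$ as $G\times I_K$-modules.
\end{theorem}

\begin{proof}
By Proposition \ref{equation}(i), the ring $A$ is the completion of $W[Y_1,\dots,Y_n]/(\Delta_n-\varpi)$ at the origin of the special fiber, so Proposition \ref{compare} applies. For finite $\Lambda$, Propositions \ref{compare}, \ref{restrict} and \ref{berk}(iii) give in turn the isomorphisms
\[H^i(X_{\ol\eta},\Lambda)\xrightarrow{\ \cong\ }H^i(M,\Lambda)\xrightarrow{\ \cong\ }H^i(D,\Lambda)\xleftarrow{\ \cong\ }H^i(DL,\Lambda).\]
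The first two are pull-backs along equivariant maps, and the third is equivariant by Proposition \ref{reduction}. They are compatible with change of $j$. Pass to the limit over $j$ and tensor with $\Ql$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Theorem \ref{cohomology} shows that $I_K$ acts on $H^i(X_{\ol\eta},\Ql)$ through $\theta$. Combined with Poincar\'e duality on $DL$, it gives
\begin{equation}\label{dual}
H^i(X_{\ol\eta},\Ql)\cong H_c^{2n-2-i}(DL,\Ql)^\vee
\end{equation}
as representations of the finite group $G\times k_n^\times$. So $H^*(X_{\ol\eta})$ is the dual of $H^*_c(DL)$. The latter has a real character by Proposition \ref{dl}(i), and is therefore self-dual. This proves (i).

By (\ref{dual}), the representation $H^i(X_{\ol\eta},\Ql)(\chi)$ is dual to $H_c^{2n-2-i}(DL,\Ql)(\chi^{-1})$. Duality preserves both genericity and cuspidality. If $\chi$ is not generic, this representation has no cuspidal constituent, by Proposition \ref{dl}(iii). If $\chi$ is generic, it vanishes for $i\ne n-1$ by Proposition \ref{dl}(ii), and taking $\chi$-parts in (i) then gives $H^{n-1}(X_{\ol\eta},\Ql)(\chi)\cong\pi_\chi$, which is cuspidal. Summing over all $\chi$ proves (ii).
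\end{proof}

\end{document}
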